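# The affine partition algebra is a Heisenberg endomorphism algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creedon and De Visscher constructed a surjection from their affine partition algebra onto an endomorphism algebra in Khovanov's Heisenberg category, and left open whether it is injective. We prove that it is an isomorphism over every commutative ring. We determine the centre, which proves their centre conjecture. We also present the affine partition category of Brundan and Vargas by adding one generator and four relations to the partition category, and we find the kernel in affine Schur–Weyl duality.

## 1. Introduction

Let $\Bbbk$ be a commutative ring and $R=\Bbbk[z_0,z_1,\dots]$. Write $A_k=\mathcal A^{\rm aff}_{2k}$ for the affine partition algebra of [CD], and $V$ for the object $\uparrow\downarrow$ of the Heisenberg category $\mathsf{Heis}$. Definitions are recalled in §2.

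### Previous results

Khovanov [K] found bases for the morphism spaces of $\mathsf{Heis}$. Nyobe Likeng and Savage [LS] embedded the partition category $\mathsf{Par}$ in $\mathsf{Heis}$. Brundan and Vargas [BV] defined the affine partition category $\mathsf{APar}\subset\mathsf{Heis}$ by adjoining certain dots and crossings, but did not give a complete set of relations [BV, Remark 4.12].

Working over $\mathbb C$, Creedon and De Visscher constructed a surjection
$$\varphi:A_k\to\operatorname{End}_{\mathsf{Heis}}(V^k)$$
and showed that $\mathsf{APar}$ is the full subcategory on the objects $V^j$ [CD, Theorems 4.2.8, 4.3.2]. They left injectivity open. They also showed that the elements
$$\wp_n=\sum_{i=1}^k(x_{2i-1}^n-x_{2i}^n)$$
are central, and conjectured that these and the $z_l$ generate the centre [CD, Proposition 3.2.3, Conjecture 3.2.4]. Creedon's thesis [C1] likewise obtains the endomorphism algebra as a quotient of $A_k$. I know of no later resolution of these questions.

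### New results

**Theorem A.** For every $\Bbbk$ and every $k\ge1$, the map $\varphi$ is an isomorphism.

Thus the relations of [CD] present the Brundan–Vargas algebra $AP_k=\operatorname{End}_{\mathsf{APar}}(V^k)$, and Khovanov's basis is a basis of $A_k$.

Setting all $e_i$ to zero gives a quotient map $\varpi:A_k\to R\otimes\mathcal H_k\otimes\mathcal H_k$, where $\mathcal H_k$ is the degenerate affine Hecke algebra. The target contains the polynomial ring $R[x_1,\dots,x_{2k}]$. A polynomial is *supersymmetric* if it is symmetric in the odd-indexed variables, symmetric in the even-indexed variables, and independent of $t$ after substituting $x_1=x_2=t$.

**Theorem B.** For every $\Bbbk$, the map $\varpi$ restricts to an isomorphism from the centre $Z(A_k)$ onto the ring of supersymmetric polynomials over $R$. If $\mathbb Q\subset\Bbbk$, then $Z(A_k)$ is generated by the $z_l$ and the $\wp_n$.

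We specify morphisms of $\mathsf{Par}$ by their action on the standard bases of the tensor powers of $V_n=\Bbbk^n$, writing basis vectors as tuples. Let
$$\epsilon(a)=1,\qquad \Delta(a)=(a,a),\qquad s(a,b)=(b,a),\qquad \nabla(a,b)=(a,b,a,b),$$
$$\rho(c,a,b)=(a,b,(a\,b)c)=(a,b,c)+\big([c=a]-[c=b]\big)\big((a,b,b)-(a,b,a)\big).$$
Here $(a\,b)$ is a transposition, $(a\,a)=1$, and brackets are indicator functions. So $\rho$ is a signed sum of five partition diagrams.

**Theorem C.** For every $\Bbbk$, the strict $\Bbbk$-linear monoidal category $\mathsf{APar}$ is obtained from $\mathsf{Par}$ (with generic parameter) by adjoining one morphism $\Gamma:V\otimes V\to\mathbf 1$, subject to
$$\Gamma s=\Gamma,\qquad \Gamma\Delta=\epsilon,\qquad(\Gamma\otimes\Gamma)\nabla=\epsilon\otimes\epsilon,\qquad 1_V\otimes\Gamma=(\Gamma\otimes1_V)\rho. \tag{$\Gamma$}$$

Since $\mathsf{Par}$ is finitely presented [LS, Proposition 2.1], so is $\mathsf{APar}$.

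Let $S_\infty$ be the group of finitary permutations of $\mathbb N=\{1,2,\dots\}$. It acts on triples $(\mathbf a,g,\mathbf b)\in\mathbb N^j\times S_\infty\times\mathbb N^l$, by conjugation in the middle. The *weight* of an orbit is the number of points that occur in $\mathbf a$ or $\mathbf b$ or are moved by $g$.

**Theorem D.** For every $\Bbbk$, the space $\mathsf{APar}(V^j,V^l)$ has an explicit $\Bbbk[z_0]$-basis $\{[O]\}$ indexed by these orbits. Over a field of characteristic zero, the Schur–Weyl actions of [CD] give surjections
$$A_k\to\big(\Bbbk S_n\otimes\operatorname{End}(V_n^{\otimes k})\big)^{S_n}.$$
The kernel is $(z_0-n)A_k$ plus the span of the $[O]$ of weight greater than $n$. The intersection of these kernels is zero.

The main difficulty in Theorem A is that the relations of $A_k$ allow no extra strands. We build a category inside $A_k$, cut it by idempotents into pieces that correspond to the objects $\uparrow^j\downarrow^j$, and straighten there. The surjectivity theorem of [CD] is not used.

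## 2. Definitions and quoted results

**The algebra.** Put $A_0=R$. For $k\geq1$, the $R$-algebra $A_k$ has generators $\tau_2,\dots,\tau_{2k-1}$, $e_1,\dots,e_{2k-1}$ and $x_1,\dots,x_{2k}$. With $s_i=\tau_{2i}\tau_{2i+1}+e_{2i}$, the relations of [CD, Definition 3.1.1] are as follows.

- **(R1)** $\tau_{2i}^2=\tau_{2i+1}^2=1-e_{2i}$.
- **(R2)** $\tau_a\tau_b=\tau_b\tau_a$ if $|a-b|\ge3$ or $\{a,b\}=\{2i,2i+1\}$; and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.
- **(R3)** $e_{2i-1}^2=z_0e_{2i-1}$ and $e_{2i}^2=e_{2i}$. On either side, $e_{2i}$ annihilates $\tau_{2i}$ and $\tau_{2i+1}$, and $e_{2i-1}e_{2i+1}$ annihilates $\tau_{2i}-\tau_{2i+1}$.
- **(R4)** $e_b$ commutes with $e_a$ if $|a-b|\ge2$, with $\tau_{2i}$ if $b\ne2i-2,2i-1,2i+1$, and with $\tau_{2i+1}$ if $b\ne2i-1,2i+1,2i+2$.
- **(R5)** $e_ae_{a\pm1}e_a=e_a$, $\ \tau_{2i}e_{2i-1}\tau_{2i}=\tau_{2i+1}e_{2i+1}\tau_{2i+1}$, and $\tau_{2i}e_{2i-2}\tau_{2i}=\tau_{2i-1}e_{2i}\tau_{2i-1}$.
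- **(R6)** $x_b$ commutes with every $x_a$, with $\tau_a$ if $|a-b|\ge2$, and with $e_a$ if $b\ne a,a+1$.
- **(R7)**
$$\begin{aligned}
\tau_{2i-2}\tau_{2i}\tau_{2i-2}&=\tau_{2i}\tau_{2i-2}\tau_{2i}(1-e_{2i-2}),\\
\tau_{2i+1}\tau_{2i-1}\tau_{2i+1}&=\tau_{2i-1}\tau_{2i+1}\tau_{2i-1}(1-e_{2i}),\\
\tau_{2i-1}\tau_{2i}\tau_{2i-1}&=\tau_{2i}-e_{2i-2}\tau_{2i}-\tau_{2i}e_{2i-2},\\
\tau_{2i}\tau_{2i-1}\tau_{2i}&=\tau_{2i-1}-e_{2i}\tau_{2i-1}-\tau_{2i-1}e_{2i}.
\end{aligned}$$
- **(R8)**
$$\begin{aligned}
x_{2i+1}&=\tau_{2i}x_{2i-1}\tau_{2i}+e_{2i}e_{2i-1}\tau_{2i}+\tau_{2i}e_{2i-1}e_{2i}-\tau_{2i},\\
x_{2i+2}&=\tau_{2i+1}x_{2i}\tau_{2i+1}+e_{2i}e_{2i+1}\tau_{2i+1}e_{2i+1}e_{2i}+\tau_{2i+1},\\
x_{2i}&=\tau_{2i}x_{2i}\tau_{2i}+e_{2i}e_{2i-1}\tau_{2i}+\tau_{2i}e_{2i-1}e_{2i},\\
x_{2i+1}&=\tau_{2i+1}x_{2i+1}\tau_{2i+1}+e_{2i}e_{2i+1}\tau_{2i+1}+\tau_{2i+1}e_{2i+1}e_{2i}.
\end{aligned}$$
- **(R9)** $e_a(x_a-x_{a+1})=(x_a-x_{a+1})e_a=0$.
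- **(R10)** $e_1x_1^le_1=z_le_1$.

**Partitions.** The space $\mathsf{Par}(j,l)$ of morphisms $j\to l$ is free over $\Bbbk[z_0]$ on the set partitions of $j$ inputs and $l$ outputs. Put $P_k=\mathsf{Par}(k,k)$, and let $*$ interchange inputs and outputs.

On tensor powers of $V_n$, the parameter $z_0$ acts as $n$. A diagram has matrix entry $1$ if the labels are constant on its blocks, and $0$ otherwise. Over $\mathbb Z$ these actions are jointly faithful [LS, §2], so every identity in $\mathsf{Par}$ used below can be checked on tuples.

Put $\eta=\epsilon^*$ and $\eta_j=1_{j-1}\otimes\eta:j-1\to j$. Let $p_a$ be $\eta\epsilon$ in position $a$. Let $\delta_{ab}$ project onto the tuples whose $a$th and $b$th entries agree. The projection onto tuples with distinct entries is
$$D_j=\prod_{a<b\le j}(1-\delta_{ab})=D_{j-1}\Big(1-\sum_{i<j}\delta_{ij}\Big),\qquad D_0=1.\tag{1}$$

**The Heisenberg category.** Morphisms are linear combinations of oriented planar diagrams up to isotopy, read upwards. We use the following facts from [K, §2.1].

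The braid relation holds for all orientations, and a crossing $c$ of equally oriented strands satisfies $c^2=1$. The crossings $\chi:\,\uparrow\downarrow\,\to\,\downarrow\uparrow$ and $\chi':\,\downarrow\uparrow\,\to\,\uparrow\downarrow$ satisfy
$$\chi'\chi=1,\qquad\chi\chi'=1-\mathbf e,$$
where $\mathbf e$ is a cap followed by a cup. Hence $\mathbf e\chi=0$. A dot denotes a right curl. Numbering strands from the left, dots satisfy $X_2=cX_1c-c$ on $\uparrow\uparrow$, and $Y_2=cY_1c+c$ on $\downarrow\downarrow$.

We let $z_l$ act by placing a clockwise circle with $l$ dots at the far left. A diagram is *reduced* if it has no circles or self-crossings and any two strings cross at most once.

We quote four results.

- **(Q1)** [K, Proposition 5, rotated by $180^\circ$.] Over any $\Bbbk$, each morphism space of $\mathsf{Heis}$ is free over $R$. A basis consists of one reduced diagram for each oriented matching, with any number of dots at the terminal end of each string.
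- **(Q2)** [CD, Lemma 3.1.3, Proposition 3.1.5.] There is an anti-involution $*$ of $A_k$ fixing the generators. There is a homomorphism $P_k\to A_k$ with $p_i\mapsto e_{2i-1}$, $\delta_{i,i+1}\mapsto e_{2i}$ and $(i\ i{+}1)\mapsto s_i$. We suppress it from the notation.
- **(Q3)** [CD, Proposition 4.2.1.] The $R$-algebra homomorphism $\varphi$ sends $x_a$ to a dot on strand $a$, $e_a$ to a cap and cup on strands $a,a+1$, and $\tau_a$ to the reduced diagram exchanging strands $a-1$ and $a+1$. On $P_k$ it agrees with the monoidal functor $\mathsf{Par}\to\mathsf{Heis}$ of [LS, Theorem 4.1] and [BV, §4]. That functor sends $j$ to $V^j$, and $\eta,\epsilon$ to the cup and cap on $V$.
- **(Q4)** [CD, Theorem 3.3.2.] For any $\mathbb CS_n$-module $M$, the action of $P_k$ extends to an action of $A_k$ on $M\otimes V_n^{\otimes k}$. Write $(a\,b)_i$ for $(a\,b)$ acting on $M$ and the first $i$ copies of $V_n$. On $m\otimes(a_1,\dots,a_k)$:
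  - $\tau_{2i}$ and $\tau_{2i+1}$ act as $(a_i\,a_{i+1})_{i-1}$ and $(a_i\,a_{i+1})_{i+1}$ if $a_i\ne a_{i+1}$, and as zero otherwise;
  - $x_{2i-1}$ and $x_{2i}$ act as $\sum_{b\ne a_i}(a_i\,b)_{i-1}$ and $\sum_{b\ne a_i}(a_i\,b)_i$;
  - $z_l$ acts as $\sum_a\big(\sum_{b\ne a}(a\,b)_0\big)^l$.

The proofs of (Q2) manipulate the relations without division, so they hold over $\mathbb Z$. Statement (Q3) holds over $\mathbb Z$ because $\mathsf{Heis}_{\mathbb Z}$ embeds in $\mathsf{Heis}_{\mathbb C}$ by (Q1). Presentations and bases are preserved by extension of scalars. **We therefore take $\Bbbk=\mathbb Z$ unless stated otherwise.**

## 3. Computations in $A_k$

The relations give
$$\tau_{2i+1}=s_i\tau_{2i}=\tau_{2i}s_i,\tag{2}$$
$$x_{2i}e_{2i}=x_{2i+1}e_{2i}=\tau_{2i}e_{2i-1}e_{2i}=\tau_{2i+1}e_{2i+1}e_{2i},\tag{3}$$
$$\tau_{2i}x_{2i+1}\tau_{2i}=(1-e_{2i})x_{2i-1}(1-e_{2i})-\tau_{2i},\tag{4}$$
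$$\tau_{2i+1}x_{2i+2}\tau_{2i+1}=(1-e_{2i})x_{2i}(1-e_{2i})+\tau_{2i+1},\tag{5}$$
$$e_3\tau_2e_3=x_1e_3,\qquad e_3\tau_3e_3=x_2e_3.\tag{6}$$

Equation (2) follows from (R1)–(R3). For (3), multiply the last two relations of (R8) on the right by $e_{2i}$ and use (R9). For (4) and (5), multiply the first two on both sides by the relevant $\tau$. Applying $*$ to (3) gives $e_3\tau_3=e_3e_2x_2$. This gives the second half of (6), and also
$$e_3\tau_2e_3=e_3\tau_3e_1s_1=e_3e_2x_1e_1s_1=x_1e_3.$$

The commutation relations show the following.

- $x_1$ and $x_2$ commute with permutations fixing $1$.
- $\tau_2$ commutes with permutations preserving $\{1,2\}$.
- $x_{2k-1}$ and $x_{2k}$ commute with $P_{k-1}$.

Each of $x_1,\tau_2,x_{2k}$ commutes with every $e_{2i}$. Conjugating by the permutations just listed shows that **$x_1,\tau_2,x_{2k}$ commute with every $\delta_{ab}$.**

We can therefore define
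$$\xi_a=wx_1w^{-1}\quad(w(1)=a),\qquad T_{ab}=T_{ba}=w\tau_2w^{-1}\quad(w(1)=a,\ w(2)=b),$$
independently of the permutation $w$. These elements commute with all the $\delta$'s. Since $\delta_{ab}$ absorbs the transposition $(a\,b)$ on either side, for distinct $a,b,c$ we have
$$\delta_{ab}\xi_a=\delta_{ab}\xi_b,\qquad\delta_{ab}T_{ac}=\delta_{ab}T_{bc},\qquad\delta_{ab}T_{ab}=0.\tag{7}$$

**Lemma 1.** Put $F=D_3$, $q=\delta_{12}(1-\delta_{23})$, $q'=s_2qs_2$ and $w=s_1s_2$. Thus $1=F+q+q'+e_4$ is a sum of orthogonal idempotents. Then
$$\tau_4F=w\tau_2w^{-1}F,\qquad\tau_4q=q'\tau_2e_1q,\qquad\tau_4q'=s_2\tau_4qs_2.$$
The same identities hold at any three consecutive positions.

*Proof.* The element $\tau_2$ commutes with $s_1,e_2,e_4$, and $\tau_5$ commutes with $s_2,e_2,e_4$. So both commute with $\delta_{12},\delta_{13},\delta_{23}$. By (2), all of $\tau_2,\dots,\tau_5$ commute with $F$. Also $\tau_4q=q'\tau_4$ and $\tau_4q'=q\tau_4$.

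Put $a=\tau_2F$, $b=\tau_4F$, $a'=\tau_3F$ and $b'=\tau_5F$. By (R1), (R2) and (R7), these are involutions in $FA_kF$, the primed ones commute with the unprimed ones, and $aba=bab$. Since $wF=aa'bb'$, we get $w\tau_2w^{-1}F=ababa=b$.

Next multiply (4), with $i=2$, by $q'$ on the left and $q$ on the right. The left side becomes $\tau_4qx_5q'\tau_4$. This vanishes because $q=qe_2$, $e_2x_5=x_5e_2$ and $e_2q'=0$. Hence $\tau_4q=q'x_3q$, which is $q'\tau_2e_1q$ by (3). The last identity follows from (2). The whole argument is invariant under shifting positions. ∎

**Lemma 2.** The $R$-algebra $A_j$ is generated by $P_j$, $x_1$, $x_{2j}$ and, if $j\ge2$, $\tau_2$.

*Proof.* Lemma 1 and (2) produce all the $\tau$'s inductively. The first relation of (R8) produces the odd-indexed $x$'s. By (3) and its image under $*$, the subalgebra contains $x_{2i}e_{2i}$ and $e_{2i}x_{2i}$. So (5) produces $x_{2i}$ from $x_{2i+2}$. ∎

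In $A_j$, write $D=D_j$ and define
$$\alpha_i=\tau_{2i}D,\qquad\beta_i=\tau_{2i+1}D,\qquad X_i=Dx_{2i-1}D,\qquad Y_i=Dx_{2i}D.$$
We call the $X_i$ and $Y_i$ *dots*.

**Lemma 3.** The idempotent $D$ commutes with all the $\tau$'s, and $\alpha_i=T_{i,i+1}D$. The $\alpha_i$ and $\beta_i$ satisfy the Coxeter relations of $G_j=S_j\times S_j$, and $s_iD=\alpha_i\beta_i$. All dots commute with one another, and
$$X_{i+1}=\alpha_iX_i\alpha_i-\alpha_i,\qquad Y_{i+1}=\beta_iY_i\beta_i+\beta_i.\tag{8}$$
The element $\alpha_i$ commutes with all dots other than $X_i,X_{i+1}$, and $\beta_i$ commutes with all dots other than $Y_i,Y_{i+1}$.

*Proof.* Since $D$ commutes with permutations, Lemma 1 gives $\tau_{2i}D=T_{i,i+1}D$ by induction on $i$. Applying $*$ gives $D\tau_{2i}=DT_{i,i+1}=\tau_{2i}D$. By (2), $D$ also commutes with $\tau_{2i+1}$.

Now multiply (R1), (R2) and (R6)–(R8) on both sides by $D$, and use $De_{2i}=e_{2i}D=0$. This gives everything except commutativity of the dots.

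Since $x_1$ and $x_{2j}$ commute with $D$, both $X_1$ and $Y_j$ commute with all dots. By (8) and induction on $i$, the dot $X_i$ commutes with every $Y_m$ and with $X_m$ for $m>i$. By descending induction, $Y_i$ commutes with $Y_m$ for $m<i$. ∎

Let $B_j$ be the $R$-algebra with identity $D_j$ generated by these elements, and let $B_0=R$. It is spanned by the products $gf$, with $g\in G_j$ and $f$ a monomial in the dots. Filter it by the degree of $f$. Modulo lower degree, conjugation by $G_j$ permutes the dots in the usual way. Note that $T_{ab}D_j$ and $\xi_aD_j$ lie in $B_j$, and that $\xi_aD_j-X_a$ has degree zero.

## 4. A category inside $A_k$

Fix $k\ge1$ and put $A=A_k$. For $0\le j\le k$, let
$$U_j=1_j\otimes\eta^{\otimes(k-j)},\qquad E_j=U_jU_j^*=p_{j+1}\cdots p_k.$$
Form a category with objects $0,\dots,k$, in which the morphisms $j\to l$ are the elements of $E_lA\cap AE_j$. Composition through $l$ is
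$$(aE_l)\circ(E_lb)=aE_lb.$$
This does not depend on the choices of $a$ and $b$, it is associative, and $E_j$ is the identity of $j$. (This is the Schützenberger category construction of [CS].) The category receives two kinds of morphisms.

*Partition diagrams.* Send $\pi:j\to l$ to $\hat\pi=U_l\pi U_j^*\in P_k$. There is a diagram $a\in P_k$ with $U_l\pi=aU_j$: attach the $k-j$ extra inputs to the block of any output. Hence $\hat\pi=aE_j$, and symmetrically $\hat\pi\in E_lA$. Also $\hat\pi\circ\hat\pi'=a\hat\pi'=\widehat{\pi\pi'}$. So we have a functor from the full subcategory of $\mathsf{Par}$ on $0,\dots,k$.

*Smaller affine algebras.* The natural image of $A_j$ in $A$ commutes with $E_j$. So $a\mapsto aE_j$ is a homomorphism from $A_j$ to the endomorphisms of $j$. On $P_j$ it agrees with the previous functor.

Let $\mathcal C$ be the $R$-linear subcategory generated by these morphisms. It is stable under $*$, and $\mathcal C(k,k)=A_k$. We use the same names for morphisms and for their images in $\mathcal C$.

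The morphisms $\eta_j$ and $\eta_j^*$ are both represented by $E_{j-1}=p_jE_j$. This gives three rules.

- $a\eta_j=\eta_ja$ for $a\in A_{j-1}$.
- If $ap_j=bp_j$ in $A_j$, then $a\eta_j=b\eta_j$.
- If $p_jap_j=bp_j$ with $a\in A_j$ and $b\in A_{j-1}$, then $\eta_j^*a\eta_j=b$.

**Lemma 4.** There is an $R$-linear functor $\Phi:\mathcal C\to\mathsf{Heis}$, $j\mapsto V^j$, that extends the maps of (Q3) on $\mathsf{Par}$ and on each $A_j$.

*Proof.* For $f:j\to l$, define $\Phi(f)$ by $\varphi(f)=U_l\Phi(f)U_j^*$. Since $U_j^*U_j=z_0^{k-j}$, (Q1) lets us cancel $U_l$ on the left and $U_j^*$ on the right. So there is at most one solution. For the generators, the asserted value is a solution.

Suppose $f:j\to l$ and $g=aE_l:l\to m$ have solutions. Cancellation gives $\varphi(a)U_l=U_m\Phi(g)$. Hence $\varphi(g\circ f)=\varphi(a)\varphi(f)=U_m\Phi(g)\Phi(f)U_j^*$. ∎

Put
$$u_j=D_j\eta_j=u_jD_{j-1},\qquad d_j=u_j^*.$$
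Let $\mathcal W(j,l)\subset D_l\,\mathcal C(j,l)D_j$ be the span of all composites $j\to l$ of the $u_i$, the $d_i$ and elements of the $B_i$. These spaces form a $*$-stable category $\mathcal W$ with identities $D_j$.

For a surjection $\lambda:[j]\to[m]$, let $\Delta_\lambda:m\to j$ be the diagram $\mathbf a\mapsto\mathbf a\circ\lambda$, and put $\iota_\lambda=\Delta_\lambda D_m$. Choose a set $\Lambda_j$ containing one surjection for each set partition of $[j]$, with the identity for the discrete partition. Sorting tuples by their pattern of equalities gives, for $\lambda,\nu\in\Lambda_j$,
$$\iota_\lambda^*\iota_\nu=[\lambda=\nu]\,D_m,\qquad\sum_{\lambda\in\Lambda_j}\iota_\lambda\iota_\lambda^*=1_j.\tag{9}$$

**Proposition 5.** For every $f\in\mathcal C(j,l)$, all the entries $\iota_\lambda^*f\iota_\nu$, with $\lambda\in\Lambda_l$ and $\nu\in\Lambda_j$, lie in $\mathcal W$.

*Proof.* Call $f$ *good* if it has this property. By (9), good morphisms form a $*$-stable linear subcategory. It contains $\mathcal W$ and the $\iota_\lambda$ with $\lambda\in\Lambda_j$. Since $wD_m\in B_m$ for every permutation $w$, it contains $\iota_\lambda$ for every surjection $\lambda$.

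As $\Delta_\nu\iota_\lambda=\iota_{\lambda\nu}$, every $\Delta_\nu$ is good. For $\lambda:[j-1]\to[m]$ we have
$$\eta_j\iota_\lambda=(\Delta_\lambda\otimes1)\Big(u_{m+1}+\sum_{i=1}^m\iota_{\nu_i}\Big),$$
where $\nu_i:[m+1]\to[m]$ fixes $[m]$ pointwise and sends $m+1$ to $i$. So $\eta_j$ is good. Every partition diagram factors as some $\Delta_\nu^*$, followed by $\eta^*$'s, then $\eta$'s, then some $\Delta_\lambda$. Hence all partition diagrams are good.

We now show by induction on $j$ that all elements of $A_j$ are good. The cases $j\le1$ are immediate, since $D_1=1$. For $j\ge2$, Lemma 2 reduces us to $g\in\{x_1,\tau_2,x_{2j}\}$.

We have $gD_j\in B_j$ and $1-D_j\in\sum_{a<b}\delta_{ab}P_j$. So it suffices to treat $g\delta_{ab}$ with $a<b$. For either $c\in\{a,b\}$,
$$g\delta_{ab}=g\delta_{ab}p_c\delta_{ab}=\delta_{ab}(gp_c)\delta_{ab}.$$

For $g=x_1$ or $\tau_2$, take $c=b$. In the second case we may assume $b\ge3$, because $\tau_2\delta_{12}=0$. Then $g$ comes from $A_{j-1}$, and $gp_b$ is conjugate by a permutation to $gp_j=\eta_jg\eta_j^*$. This is good by induction.

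For $g=x_{2j}$, take $c=a$. Then $gp_a$ is conjugate by a permutation to $x_{2j}e_{2j-3}$. By (R5), (R6) and (R9),
$$x_{2j}e_{2j-3}=e_{2j-3}e_{2j-2}\,(x_{2j-2}e_{2j-1})\,e_{2j-2}e_{2j-3}.$$
The middle factor is $\eta_jx_{2j-2}\eta_j^*$, which is good by induction. ∎

## 5. Straightening in $\mathcal W$

In the next three lemmas, write $u=u_j$ and $d=d_j$. If $j\ge2$, also write $\alpha=\alpha_{j-1}$ and $\beta=\beta_{j-1}$. Every identity has a counterpart under $*$.

**Lemma 6.** We have $uh=hu$ for $h\in G_{j-1}$. Modulo $\mathbb ZG_j\,u$,
$$uX_i\equiv X_iu\quad\text{and}\quad uY_i\equiv Y_iu\quad(i<j),\qquad X_ju\equiv Y_ju.$$
In particular, $uB_{j-1}\subset B_ju$.

*Proof.* The element $x_1$ and the $\tau$'s of $A_{j-1}$ commute with both $D_j$ and $\eta_j$. With (8), this gives $uh=hu$ and $uX_i=X_iu$.

Take $i=j-1$ in (5) and multiply on the left by $D_j$. This gives
$$D_jx_{2j-2}(1-e_{2j-2})=\beta Y_j\beta-\beta=Y_{j-1}.$$
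By (3) and the identity $e_{2j-1}e_{2j-2}\eta_j=\eta_j$,
$$D_jx_{2j-2}e_{2j-2}\eta_j=D_jx_{2j-1}e_{2j-2}\eta_j=\beta u.\tag{10}$$
Since $x_{2j-2}$ commutes with $D_{j-1}$, we obtain $uY_{j-1}=D_jx_{2j-2}\eta_j=(Y_{j-1}+\beta)u$. Descending induction using (8) handles the other $Y_i$.

Finally, (R9) gives $Y_ju=D_jx_{2j-1}\eta_j$. As $x_{2j-1}$ commutes with $P_{j-1}$, equation (1) gives
$$Y_ju=X_ju+\sum_{i<j}D_jx_{2j-1}\delta_{ij}\eta_j.$$
By (10), the $i$th summand is $w\beta w^{-1}u$ with $w=(i\ j{-}1)$. ∎

**Lemma 7.** The elements $d\xi_j^nu$ $(n\ge0)$, $d\alpha u$ and $d\beta u$ lie in $B_{j-1}$. Also
$$d\alpha\beta u=u_{j-1}d_{j-1}-D_{j-1}.$$

*Proof.* Since $\alpha\beta=s_{j-1}D_j$, the last assertion is an identity in $\mathsf{Par}$. On a tuple with distinct entries, both sides replace the last entry by each value not occurring in the tuple, and sum the results.

If $g\in A_j$ commutes with $D_j$, then (1) gives
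$$dgu=D_{j-1}\eta_j^*\Big(1-\sum_{i<j}\delta_{ij}\Big)g\,\eta_jD_{j-1}.\tag{11}$$
Conjugating (R10) and (6) by permutations gives
$$\eta_j^*\xi_j^n\eta_j=z_n,\qquad\eta_j^*T_{j-1,j}\eta_j=\xi_{j-1},\qquad\eta_j^*T_{j-1,j}s_{j-1}\eta_j=wx_2w^{-1},$$
where $w\in S_{j-1}$ and $w(1)=j-1$. Using (7), (11) and $\eta_j^*\delta_{ij}\eta_j=1$, we find
$$d\xi_j^nu=\Big(z_n-\sum_{i<j}\xi_i^n\Big)D_{j-1},\qquad d\alpha u=\Big(\xi_{j-1}-\sum_{i<j-1}T_{i,j-1}\Big)D_{j-1}.\tag{12}$$

For $g=T_{j-1,j}s_{j-1}$ we have $\delta_{j-1,j}g=0$, and $\delta_{ij}g=g\delta_{i,j-1}$ for $i<j-1$. So all the $\delta$-terms in (11) vanish, and $d\beta u=wY_1w^{-1}$. ∎

**Lemma 8.** We have $dB_ju\subset Q$, where $Q=B_{j-1}+B_{j-1}u_{j-1}d_{j-1}B_{j-1}$. The second summand is omitted if $j=1$.

*Proof.* We show that $dgfu\in Q$, for $g\in G_j$ and $f$ a monomial, by induction on $n=\deg f$. The space $Q$ is a $B_{j-1}$-bimodule. By Lemma 6, we may move elements of $G_{j-1}$ out on either side, modulo lower degree. So we may assume that $g$ is one of the double coset representatives $1,\alpha,\beta,\alpha\beta$. Lemma 7 then settles $n=0$.

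Let $n>0$. If $f$ contains a dot of index less than $j$, move that dot to the right of $u$ by Lemma 6 and apply induction. Otherwise Lemma 6 lets us replace $f$ by either $X_j^n$ or $Y_j^n$, as we choose. There are three cases, with congruences taken modulo lower degree.

- If $g=\alpha$ or $\alpha\beta$, then $gX_j^n\equiv X_{j-1}^ng$. Move a dot to the left of $d$ and apply induction.
- If $g=\beta$, do the same using $gY_j^n\equiv Y_{j-1}^ng$.
- If $g=1$, use $X_j^n\equiv\xi_j^nD_j$ and Lemma 7. ∎

Now fix $j,l\le k$. Take a top row of points labelled $X_1,\dots,X_l,Y_1,\dots,Y_l$, and a bottom row labelled $X_1,\dots,X_j,Y_1,\dots,Y_j$. A *matching* pairs up all the points. Each pair, or *string*, joins equal letters in different rows or different letters in the same row.

For $0\le m\le\min(j,l)$, put
$$\Omega_m=u_l\cdots u_{m+1}\,D_m\,d_{m+1}\cdots d_j.$$
Let $\mu_m$ be the matching that joins equally labelled points of index at most $m$, and joins $X_i$ to $Y_i$ within each row for $i>m$. The $\mu_m$ represent the orbits of $G_l\times G_j$ on matchings.

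This group also acts on $\mathcal W(j,l)$, by $f\mapsto gfg'^{-1}$. The stabiliser of $\mu_m$ is generated by the following elements.

- The pairs $(h,h)$ with $h\in G_m$. These fix $\Omega_m$ by Lemma 6.
- Simultaneous permutations of the $X_i$ and $Y_i$ with $i>m$ in one row. Since $\alpha_i\beta_i=s_iD$, these act as ordinary permutations of positions. They fix $\Omega_m$ already in $\mathsf{Par}$.

So we obtain a well-defined element $\Omega_\mu$ for every matching $\mu$, equivariantly in $\mu$, with $\Omega_{\mu_m}=\Omega_m$.

**Proposition 9.** The $R$-module $\mathcal W(j,l)$ is spanned by the elements
$$X_1^{a_1}\cdots X_l^{a_l}\;\Omega_\mu\;Y_1^{b_1}\cdots Y_j^{b_j}.\tag{13}$$

*Proof.* In a composite of generators, apply Lemma 8 to any factor in $d_iB_iu_i$. This lowers the sum of the indices of the $u$'s and $d$'s, so the process terminates. In the resulting composites, every $d$ lies to the right of every $u$. Lemma 6 then gives
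$$\mathcal W(j,l)=\sum_mB_l\Omega_mB_j.$$
Hence the elements $f\Omega_\mu f'$, with $f,f'$ monomials, span.

By Lemma 6, moving a dot from one end of a string of $\mu_m$ to the other changes a singly dotted $\Omega_m$ by a combination of undotted $\Omega_\nu$'s. By (8), the same holds for every $\mu$. So in $f\Omega_\mu f'$, dots move along strings modulo lower total degree. Each string has exactly one end among the top $X$'s and the bottom $Y$'s. Induction on degree finishes the proof. ∎

## 6. Proof of Theorem A

By the braid relations, a reduced permutation diagram in $\mathsf{Heis}$ depends only on its source and its permutation. Let
$$\theta_j:\ \uparrow^j\downarrow^j\ \to V^j$$
be the reduced shuffle that preserves the order of the upward strands and of the downward strands. Let $\theta_j'$ be the reverse shuffle. All crossings of $\theta_j$ are copies of $\chi$, so $\theta_j'\theta_j=1$.

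On $\uparrow^j\downarrow^j$, write $c_i^\uparrow$ and $c_i^\downarrow$ for the crossing of the $i$th and $(i+1)$st upward and downward strands respectively.

**Lemma 10.** We have
$$\varphi(\tau_{2i})\theta_j=\theta_jc_i^\uparrow,\qquad\varphi(\tau_{2i+1})\theta_j=\theta_jc_i^\downarrow,\qquad\theta_j\theta_j'=\varphi(D_j).$$

*Proof.* The strands ending at positions $2i$ and $2i+1$ cross in $\theta_j$. So $\theta_j=\chi\theta^-$ is a reduced factorisation, with $\chi$ at those positions. In particular $\varphi(e_{2i})\theta_j=0$.

Each of $\varphi(\tau_{2i})$ and $\varphi(\tau_{2i+1})$ has the form $\chi c\chi'$, with $c$ an upward or downward crossing respectively. Its product with $\theta_j$ is $\chi c\theta^-$. This diagram is reduced: its top crossing involves an upward and a downward strand of equal index, and such strands do not cross in $\theta_j$. Comparing permutations gives the first two identities.

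It follows that $\varphi(s_i)\theta_j=\theta_jc_i^\uparrow c_i^\downarrow$. Hence $\varphi(\delta_{ab})\theta_j=0$ for all $a\neq b$, and so $\varphi(D_j)\theta_j=\theta_j$.

We prove the third identity by induction, the cases $j\le1$ being trivial. Write $\theta_j=(\theta_{j-1}\otimes1_V)\kappa$, where $\kappa$ carries the last upward strand across $j-1$ downward strands. Let $\kappa'$ be its reverse. Repeated use of $\chi\chi'=1-\mathbf e$, followed by an isotopy, gives
$$\kappa\kappa'=1-\sum_{i=1}^{j-1}g_i\,\mathbf e\,g_i^{-1}.$$
Here $\mathbf e$ sits on the unique adjacent pair $\downarrow\uparrow$ in $\uparrow^{j-1}\downarrow^{j-1}\uparrow\downarrow$, and $g_i=c_i^\downarrow\cdots c_{j-2}^\downarrow$.

The last strand of $\theta_{j-1}$ is uncrossed. So the second identity gives
$$(\theta_{j-1}\otimes1)g_i\mathbf e=\varphi(g_i'e_{2j-2})(\theta_{j-1}\otimes1),$$
with $g_i'$ a product of $\tau$'s. By Lemma 3, $D_jg_i'e_{2j-2}=0$. Therefore
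$$\theta_j\theta_j'=\varphi(D_j)\theta_j\theta_j'=\varphi(D_j)(\theta_{j-1}\theta_{j-1}'\otimes1)=\varphi(D_jD_{j-1})=\varphi(D_j).\qquad∎$$

Thus $f\mapsto\bar f=\theta_l'\Phi(f)\theta_j$ is a functor $\mathcal W\to\mathsf{Heis}$ sending $j$ to $\uparrow^j\downarrow^j$.

**Proposition 11.** This functor is fully faithful, and the elements (13) form an $R$-basis of $\mathcal W(j,l)$.

*Proof.* By Lemma 10, $\bar\alpha_i=c_i^\uparrow$ and $\bar\beta_i=c_i^\downarrow$. The outermost strands of $\theta_j$ are uncrossed, so $\bar X_1$ and $\bar Y_j$ are the dots on those strands. By (8), $\bar X_i$ and $\bar Y_i$ are the dots on the $i$th upward and $i$th downward strand.

Let $\omega_j$ insert a cup between the upward and downward strands of $\uparrow^{j-1}\downarrow^{j-1}$, and let $\omega_j'$ be the corresponding cap. By isotopy,
$$\bar u_j=\kappa'(1\otimes\eta)=c_{j-1}^\downarrow\cdots c_1^\downarrow\,\omega_j,\qquad\bar d_j=\omega_j'\,c_1^\downarrow\cdots c_{j-1}^\downarrow.\tag{14}$$

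Let $\Omega^\circ=\omega_l\cdots\omega_{m+1}\omega_{m+1}'\cdots\omega_j'$, a diagram without crossings. By (14), $\bar\Omega_m$ is a diagram of the form $g\Omega^\circ g'$, with $g\in G_l$ and $g'\in G_j$, and its matching is $\mu_m$. By equivariance, $\bar\Omega_\mu=g\Omega^\circ g'$ for *every* pair $g,g'$ for which the right side has matching $\mu$.

Choose this pair so that $g$ preserves the order of the upward legs of the cups, while $g'$ preserves the order of the upward legs of the caps and the order of the through strings. Draw $g$ and $g'$ as reduced permutation diagrams. Then:

- two cups, or two caps, can cross only on their downward legs;
- a through string can cross a cup or cap only on the leg with its own orientation;
- two through strings can cross only in $g$;
- no cup meets a cap, and no string crosses itself.

So $\bar\Omega_\mu$ is a reduced diagram. The top $X$'s and bottom $Y$'s are its terminal ends. Hence the spanning family (13) maps bijectively onto the basis (Q1). ∎

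By Lemma 10 and Proposition 11, $\Phi$ maps $\mathcal W(j,l)$ bijectively onto $\varphi(D_l)\,\mathsf{Heis}(V^j,V^l)\,\varphi(D_j)$. By (9) and Proposition 5, morphisms in $\mathcal C$ are matrices with entries in the former spaces. By (9), morphisms between powers of $V$ are matrices with entries in the latter spaces. The functor $\Phi$ acts entrywise, so **$\Phi$ is fully faithful**. On $\mathcal C(k,k)=A_k$ it equals $\varphi$. This proves Theorem A. ∎

## 7. Proof of Theorem B

In this section $\Bbbk$ is arbitrary. Let $N=D_kA_kD_k=\mathcal W(k,k)$. We show that $\zeta\mapsto\zeta D_k$ is a bijection from $Z(A_k)$ onto the supersymmetric polynomials in the dots, where $X_i$ and $Y_i$ play the roles of $x_{2i-1}$ and $x_{2i}$.

*Injectivity.* By (12), $d_{i+1}u_{i+1}=(z_0-i)D_i$. If $\lambda\in\Lambda_k$ has $m$ blocks, then
$$\prod_{i=m}^{k-1}(z_0-i)\;\iota_\lambda\iota_\lambda^*=\iota_\lambda d_{m+1}\cdots d_k\,D_k\,u_k\cdots u_{m+1}\iota_\lambda^*\in A_kD_kA_k.$$
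By (9), the monic polynomial $\prod_{i=1}^{k-1}(z_0-i)$ lies in $A_kD_kA_k$. If $\zeta$ is central and $\zeta D_k=0$, this polynomial annihilates $\zeta$. Since $A_k$ is free over $R$, we get $\zeta=0$.

*The image is supersymmetric.* Filter $N$ by the number of dots. By Proposition 11 and the proof of Proposition 9, $\operatorname{gr}N$ is a direct sum, over matchings $\mu$, of polynomial rings over $R$ with one variable for each string of $\mu$. Left or right multiplication by a dot multiplies by the variable of the string at the corresponding top or bottom point.

If $\mu$ is not the identity matching, the top and bottom copies of some label lie on different strings. On the $\mu$-summand, the commutator with that dot is multiplication by a difference of distinct variables, which is injective.

Take $\zeta$ central, and subtract from $\zeta D_k$ its component $f(X,Y)$ on the identity matching. The remainder commutes with all dots, so its leading term vanishes. Thus $\zeta D_k=f(X,Y)$.

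Let $f'$ be $f$ with $X_i$ and $X_{i+1}$ interchanged. By (8), $\alpha_if-f'\alpha_i$ is a polynomial in the dots. It equals $(f-f')\alpha_i$, so comparing leading terms gives $f=f'$. Likewise $f$ is symmetric in the $Y_i$.

Finally, $\bar f$ commutes with $\omega_k\omega_k'$. By (Q1), this says that
$$f|_{X_k=Y_1=t}=f|_{X_k=Y_1=t'}$$
for independent variables $t,t'$, namely the dots on the cup and on the cap. So $f$ is supersymmetric.

*Surjectivity.* Given a supersymmetric $f=f_k$, define supersymmetric polynomials $f_j\in B_j$ recursively by
$$f_{j-1}=f_j(X_1,\dots,X_{j-1},t;\ t,Y_1,\dots,Y_{j-1}).$$
Each $f_j$ is central in $B_j$ by Lemma 3. Sliding dots around the cup and cap gives $\bar f_j\omega_j=\omega_j\bar f_{j-1}$ and $\omega_j'\bar f_j=\bar f_{j-1}\omega_j'$. By (14) and Proposition 11, the family $(f_j)$ commutes with all of $\mathcal W$.

Writing $m(\lambda)$ for the number of blocks, Proposition 5 shows that
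$$\zeta=\sum_{\lambda\in\Lambda_k}\iota_\lambda f_{m(\lambda)}\iota_\lambda^*$$
is central in $A_k$. It satisfies $\zeta D_k=f$.

Since $\varpi(D_k)=1$, $\varpi(X_i)=x_{2i-1}$ and $\varpi(Y_i)=x_{2i}$, the first assertion of Theorem B follows.

The $\wp_n$ are central over $\mathbb C$ by [CD, Proposition 3.2.3]. By freeness they are central over $\mathbb Z$, and hence over any $\Bbbk$. Stembridge [S] proved that they generate the supersymmetric polynomials over $\mathbb Q$. Supersymmetry is a linear condition, so they generate over $R$ whenever $\mathbb Q\subset\Bbbk$. This proves the second assertion. ∎

## 8. Proofs of Theorems C and D

Return to $\Bbbk=\mathbb Z$. Let $\mathcal D$ be the monoidal category presented in Theorem C, with objects written $0,1,2,\dots$. Its relations are modelled on the presentation of $S_n$ by all transpositions, an idea Etingof [E] used to interpolate the group algebra. Orbit bases related to the one below appear in [C1, C2].

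The category $\mathcal D$ acts on $\mathbb ZS_n$-modules. The object $j$ acts by $M\mapsto M\otimes V_n^{\otimes j}$, partition diagrams act as usual, and
$$\Gamma_M\big(m\otimes(a,b)\big)=(a\,b)m.$$
The four relations say that $(a\,b)=(b\,a)$, that $(a\,a)=1$, that $(a\,b)^2=1$, and that $(a\,b)$ acts diagonally on $M\otimes V_n$.

### An orbit basis

Consider words $(t_1,\dots,t_r)$ in transpositions, with product $t_r\cdots t_1$. The *Hurwitz move* $(t,t')\mapsto(t',t'tt')$ on adjacent letters preserves the product.

Call a word *normal* if $t_i=(a_i\,b_i)$ with $a_i<b_i$ and $b_1<\dots<b_r$. Each $g\in S_\infty$ has a unique normal word: $b_r$ must be the largest point moved by $g$, then $a_r=g(b_r)$, and one continues with $t_rg$. The entries of this word are exactly the points moved by $g$.

*Hurwitz moves take any word to a normal word or to a word with two equal adjacent letters.* To see this, let $b$ be the largest point occurring, and move the letters containing $b$ to the right end. Two distinct adjacent such letters transform as
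$$((a\,b),(a'\,b))\mapsto((a'\,b),(a\,a')),$$
which lowers their number. Repeat until equal adjacent letters appear or only the last letter contains $b$. In the latter case, apply induction to the other letters. In particular, every shortest word for $g$ can be moved to its normal word.

Let $\mathbf w=(\mathbf a;t_1,\dots,t_r;\mathbf b)$, with $\mathbf a\in\mathbb N^j$, $\mathbf b\in\mathbb N^l$ and $t_i\in\mathbb N^2$. Let $o(\mathbf w)\in\mathsf{Par}(j,2r+l)$ have matrix entry $1$ at the tuples with exactly the equality pattern of $\mathbf w$, and $0$ elsewhere. By Möbius inversion, these elements exist and form a $\mathbb Z[z_0]$-basis as the pattern varies. Put
$$[\mathbf w]=(\Gamma^{\otimes r}\otimes1_l)\,o(\mathbf w).$$
Write $[\mathbf a,g,\mathbf b]$ for this element when $(t_i)$ is the normal word of $g$.

**Proposition 12.** The element $[\mathbf a,g,\mathbf b]$ depends only on the orbit $O$ of the triple. The resulting elements $[O]$ form a $\mathbb Z[z_0]$-basis of $\mathcal D(j,l)$. The actions on the regular modules $M=\mathbb ZS_n$ are jointly faithful.

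*Proof.* The span of the $[\mathbf w]$ consists of sums of morphisms $(\Gamma^{\otimes r}\otimes1)\pi$ with $\pi$ in $\mathsf{Par}$. It is closed under composition by the interchange law. It contains every $1_a\otimes\Gamma\otimes1_b$, by repeated use of the fourth relation. So it is all of $\mathcal D$.

By the first relation, reversing a pair $t_i$ does not change $[\mathbf w]$. The fourth relation gives
$$\Gamma\otimes\Gamma=\Gamma(1_2\otimes\Gamma)=(\Gamma\otimes\Gamma)(\rho\otimes1)(1\otimes\rho).$$
The morphism $(\rho\otimes1)(1\otimes\rho)$ acts on tuples by the Hurwitz move, which is an $S_n$-equivariant bijection. It therefore carries each $o(\mathbf w)$ to the orbit element of the moved word. So Hurwitz moves do not change $[\mathbf w]$.

Relabelling a normal word gives a shortest word for the conjugate permutation. This proves the first assertion.

If some $t_i=(a,a)$, then $o(\mathbf w)$ factors through $1\otimes\Delta\otimes1$. If $t_i=t_{i+1}$, it factors through $1\otimes\nabla\otimes1$. In these cases the second or third relation lowers $r$. By induction on $r$, the $[O]$ span.

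Apply $[O]$ to $1\otimes\mathbf a'\in\mathbb ZS_n\otimes V_n^{\otimes j}$. The coefficient of $g'\otimes\mathbf b'$ counts the relabellings of $\mathbf w$ in $[n]$ that have ends $\mathbf a',\mathbf b'$ and product $g'$. Hence:

> $(\dagger)$ This coefficient is a positive integer if $(\mathbf a',g',\mathbf b')\in O$, and is zero otherwise.

If $\sum_Oh_O(z_0)[O]$ acts as zero for all $n$, then $(\dagger)$ gives $h_O(n)=0$ for all large $n$. So every $h_O$ is zero. This proves both independence and faithfulness. ∎

### The functor to $\mathsf{Heis}$

Suppress $\varphi$ from the notation, and put $\sigma_{2i}=\tau_{2i}+e_{2i}$.

**Lemma 13.** The functor $\mathsf{Par}\to\mathsf{Heis}$ extends to a monoidal functor $\Psi:\mathcal D\to\mathsf{Heis}$ with $\Psi(\Gamma)=\epsilon^{\otimes2}\sigma_2$.

*Proof.* Write $\Gamma$ for the proposed image. The first two relations follow from $\sigma_2s_1=s_1\sigma_2$ and $\sigma_2e_2=e_2$.

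Since $\nabla=\delta_{13}\delta_{24}\eta_4\eta_3$ and $\sigma_2$ commutes with the $\delta$'s, we have
$$(\Gamma\otimes1_2)\nabla=\sigma_2.\tag{15}$$
The third relation now follows from $\sigma_2^2=1$.

For the fourth, note that $1\otimes\Gamma=(1\otimes\epsilon^{\otimes2})\sigma_4$. We check the relation after right multiplication by each idempotent of Lemma 1.

- On $F$ and on $e_4$, we have $\sigma_4=w\sigma_2w^{-1}$ and $\rho=w^{-1}$. Since $(1\otimes\epsilon^{\otimes2})w=\epsilon^{\otimes2}\otimes1$, the two sides agree.
- On $q$, Lemma 1 gives $\sigma_4q=q'\sigma_2e_1q$. In $\mathsf{Par}$ we have $(1\otimes\epsilon^{\otimes2})q'=(\epsilon^{\otimes2}\otimes1)q'$ and $q'e_1q=s_1\rho q$. Hence $(1\otimes\Gamma)q=(\Gamma\otimes1)s_1\rho q=(\Gamma\otimes1)\rho q$.
- Both sides are unchanged by right multiplication by $s_2$, because $\rho s_2=s_1\rho$. So they also agree on $q'=s_2qs_2$. ∎

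*Proof of Theorem C.* In $\mathcal D$, define
$$\sigma=(\Gamma\otimes1_2)\nabla,\qquad\tau=\sigma-\delta_{12},\qquad x=\eta_2^*\tau\eta_2,\qquad y=\eta_2^*s\tau\eta_2.$$
Send $\tau_{2i},\tau_{2i+1},x_{2i-1},x_{2i}$ to $\tau,s\tau,x,y$ respectively, each placed starting at position $i$. Send each $e_a$ to its partition diagram, and $z_l$ to $(\epsilon x^l\eta)\otimes1_k$.

These elements act by exactly the formulas of (Q4). By the faithfulness in Proposition 12, they satisfy the relations of $A_k$. We obtain ring homomorphisms $\gamma_k:A_k\to\mathcal D(k,k)$ that extend the natural maps on $P_k$. By (15) and (6), $\Psi\gamma_k=\varphi$.

Take $k\geq j,l$. The functor $\Phi$ is full, and $\mathcal C$ is generated by partition diagrams and the algebras $A_m$. So every morphism $V^j\to V^l$ is in the image of $\Psi$.

To prove faithfulness, let $f\in\mathcal D(j,l)$ satisfy $\Psi(f)=0$. Since $\Gamma=\epsilon^{\otimes2}\sigma$, Proposition 12 writes $f$ as a sum of composites of partition diagrams and morphisms $\sigma\otimes1$. Choose $k$ at least as large as every object occurring.

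For $g:m\to m'$ put $\hat g=U_{m'}gU_m^*\in\mathcal D(k,k)$. Each factor $g$ above has $\hat g\in\gamma_k(A_k)$. Also $\hat g\hat g'=z_0^{k-m}\widehat{gg'}$ for a composite through $m$. So $z_0^c\hat f=\gamma_k(h)$ for some $c\ge0$ and some $h\in A_k$.

Then $\varphi(h)=0$, so $h=0$ by Theorem A. Multiplying by $U_l^*$ and $U_j$ shows that a power of $z_0$ annihilates $f$. By Proposition 12, $f=0$.

Thus $\Psi$ identifies $\mathcal D$ with the full subcategory of $\mathsf{Heis}$ on the $V^j$. The category $\mathsf{APar}$ contains $\mathsf{Par}$ and $\sigma_2$ by definition, so it is this subcategory. ∎

*Proof of Theorem D.* Proposition 12 and Theorem C give the basis. By Theorems A and C, $\gamma_k$ is an isomorphism, and it carries the action (Q4) to the action of $\mathcal D$.

Work over a field of characteristic zero. The invariants in $\Bbbk S_n\otimes\operatorname{End}(V_n^{\otimes k})$ have a basis of orbit sums, indexed by the orbits $O$ of weight at most $n$. By $(\dagger)$, such an $[O]$ maps to a nonzero multiple of its orbit sum, and every other $[O]$ maps to zero. Since $z_0\mapsto n$, this gives surjectivity and the stated kernel. A nonzero polynomial cannot vanish at all large $n$, so the kernels intersect in zero. ∎
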